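\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand*{\D}{\mathcal{D}}
\newcommand*{\Real}{\mathbb{R}}
\newcommand*{\T}{\mathbb{T}}
\newcommand*{\Ex}{\mathbb{E}}
\newcommand*{\Kant}{\mathsf{Kant}}
\newcommand*{\KL}[2]{\mathsf{KL}(#1\|#2)}
\newcommand*{\opt}{\mathsf{opt}}
\newcommand*{\pa}{\mathbf{a}}
\newcommand*{\pb}{\mathbf{b}}
\newcommand*{\pd}{\mathbf{d}}
\newcommand*{\pe}{\mathbf{e}}
\newcommand*{\vf}{\mathbf{f}}
\newcommand*{\vg}{\mathbf{g}}
\newcommand*{\vh}{\mathbf{h}}
\newcommand*{\vu}{\mathbf{u}}
\newcommand*{\vz}{\mathbf{0}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
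\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Compositionality Forces Lax Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A behavioural distance on probabilistic systems is obtained by extending the distribution functor to quantitative relations. Usually one picks an extension, most often by optimizing over couplings, and then checks that it is compositional. We derive the couplings from compositionality. Working with finite costs, we determine all lax extensions that are additive under parallel composition. They are exactly the mixtures of a one-parameter family of transport distances in which couplings match their marginals laxly, at a price given by Kullback-Leibler divergence. If the triangle inequality is replaced by the rule for sequential composition, then exactly one two-parameter family remains. It contains the entropy-transport problem underlying the Hellinger-Kantorovich distance. If parallel composition is merely non-expansive, the same families describe the growth rate of the distance between many parallel copies of two distributions. As a consequence, we obtain axiomatic characterizations of Kullback-Leibler unbalanced transport and of the $p$-Wasserstein distances.
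\end{abstract}

\section{Introduction}

\noindent Quantitative comparison of probabilistic systems rests on a single design decision: how to turn a distance between states into a distance between distributions of states. In coalgebraic terms, one chooses a \emph{lax extension} of the distribution functor, and behavioural distance then arises as a fixpoint. The standard choice is the Kantorovich extension, which minimizes expected cost over all couplings~\cite{DGJP04,BW05}. Alternatives include the $p$-Wasserstein and L\'evy-Prokhorov distances and the multiplicative distances used in differential privacy~\cite{CGPX14}.

It is natural to ask how much of this landscape couplings account for. The dual description by price functions is universal: with enough modalities, it captures every lax extension of a finitary functor~\cite{WS22}. Exact couplings are more limited~\cite{HPR25}. Wild and Schr\"oder~\cite{WS25} extend their reach by \emph{lax couplings}, whose marginals may deviate from the given data at a price measured by a hemimetric. They leave open how to treat the transport problems of Liero, Mielke and Savar\'e~\cite{LMS18}, where the price is a divergence. In these approaches, the coupling and the price are both part of the definition.

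We show that for distributions, both are consequences of \emph{compositionality}. Given distributions $\mu,\nu$, a cost function $r$, and parameters $s\le t$ in $[-\infty,\infty]$, charge a joint distribution~$\gamma$ with marginals $\gamma_1,\gamma_2$ the amount
\begin{equation}\label{eq:cost}
 \Ex_\gamma r-\tfrac1s\KL{\gamma_1}{\mu}+\tfrac1t\KL{\gamma_2}{\nu}.
\end{equation}
The parameter $0$ forces the corresponding marginal to be exact. If $s>0$, an opponent first chooses $\gamma_1$, and if $t<0$, the opponent first chooses $\gamma_2$. Subject to this, we minimize over~$\gamma$. Call the resulting value $E_{s,t}$, and put $E_t=E_{t,t}$. Then $E_0$ is the Kantorovich extension. We prove the following, for finite-valued costs.
\begin{itemize}
\item The lax extensions that are additive under parallel composition are exactly the mixtures $\int E_t\,dm(t)$ (Theorem~\ref{thm:A}).
\item Drop the triangle inequality, so that divergences are admitted, and require the rule for sequential composition. Then the nonzero additive extensions are exactly the $E_{s,t}$ (Theorem~\ref{thm:B}).
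\item Drop additivity, and require only that parallel composition is non-expansive. In either setting, the growth rate of the distance between $n$ parallel copies is a maximum of members of the respective family (Theorem~\ref{thm:C}).
\end{itemize}
None of the hypotheses mentions couplings, entropy or convexity. Thus the divergence-based lax couplings left open in~\cite{WS25} cannot be avoided in a general account of compositional probabilistic conformances, and Kullback-Leibler divergence is the only one needed in the above sense.

\subsection{Related Work}

\noindent Coupling-based liftings of general functors are developed by Baldan et al.~\cite{BBKK18}. Later work relates them to price functions~\cite{WS22,HPR25,WSNKF25} and relaxes the marginals~\cite{WS25}. Non-expansiveness of process operators has been verified for particular distances~\cite{DGJP04,GLT16,CGPX14}. Our sequential law is a form of the compatibility with monads studied by Gavazzo~\cite{Gavazzo18}; see also~\cite{SK23} for divergences. We are not aware of an earlier classification of the extensions that satisfy these laws. Several members of the family $E_{s,t}$ are known, notably from unbalanced transport~\cite{LMS18,CPSV18} and from~\cite{CGPX14}, and the duality in Section~\ref{sec:entropic} is a standard minimax argument.

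The closest precedent is the work of Mu, Pomatto, Strack and Tamuz, who represent additive divergences as mixtures of R\'enyi divergences~\cite{MPST21} and monotone additive statistics as mixtures of entropic means~\cite{MPST24}. The latter theorem covers the case where one of our two distributions is a point. We rederive it in Lemma~\ref{lem:stars}, following their strategy. Lemma~\ref{lem:large} extends large-sample stochastic dominance~\cite{AN09} from the real line to arbitrary costs. Its combination of types with Strassen's coupling theorem is in the spirit of Yu~\cite{Yu23}. Kupper and Schachermayer~\cite{KS09} single out entropic means by a tower \emph{equality}; we have only an inequality. Finally, Theorem~\ref{thm:C} is modelled on Strassen's duality for asymptotic spectra~\cite{Strassen88}. The additional point is that the passage to additive functionals can be made to preserve the triangle inequality and the sequential law.

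\subsection{Organization}

\noindent Section~\ref{sec:prelim} collects background. Section~\ref{sec:relators} sets out the composition laws, and Section~\ref{sec:entropic} studies the family $E_{s,t}$. The classification is stated in Section~\ref{sec:main} and proved in Sections~\ref{sec:additive} and~\ref{sec:rates}. Section~\ref{sec:examples} gives applications. The longer proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Relations and couplings}

\noindent Carrier sets are finite and nonempty, and $\le$ is the usual order on real numbers. We write $\D X$ for the set of probability distributions on $X$, $\D p$ for pushforward along $p$, and $\mu\otimes\nu$ for the product distribution. A \emph{kernel} is a map $k\colon U\to\D X$, and $\mu k=\sum_u\mu(u)k_u$.

A \emph{relation} is a map $r\colon X\times Y\to\Real$. Converse, composite and \emph{Manhattan tensor} are given by $r^\circ(y,x)=r(x,y)$ and
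\begin{align*}
 (r'\cdot r)(x,z)&=\textstyle\min_y\,(r(x,y)+r'(y,z)),\\
 (r\boxplus r')((x,x'),(y,y'))&=r(x,y)+r'(x',y').
\end{align*}
We write $\mu^n$ and $r^{\boxplus n}$ for $n$-fold powers.

A \emph{coupling} of $\mu$ and $\nu$ is a $\gamma\in\D(X\times Y)$ with marginals $\gamma_1=\mu$ and $\gamma_2=\nu$. The least value of $\Ex_\gamma r$ over all couplings is $\Kant\,r(\mu,\nu)$. It is continuous and convex in $(\mu,\nu)$. By \emph{Strassen's theorem}~\cite{Strassen65}, a coupling supported in $R\subseteq X\times Y$ exists iff $\mu(B)+\nu(C)\le1$ whenever $(B\times C)\cap R=\emptyset$.

A \emph{price pair} for $r$ consists of $f\colon X\to\Real$ and $g\colon Y\to\Real$ with $f(x)-g(y)\le r(x,y)$ for all $x,y$. Let $C_r$ be the compact convex set of price pairs with $|f|,|g|\le2\max|r|$. Any price pair can be moved into $C_r$: raise $f$ as far as possible, lower $g$ as far as possible, and subtract $\max f$ from both. Kantorovich duality~\cite{Villani09} states that
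\begin{equation}\label{eq:KR}
 \Kant\,r(\mu,\nu)=\max_{(f,g)\in C_r}(\Ex_\mu f-\Ex_\nu g).
\end{equation}

\subsection{Entropic means}

\noindent Let $\T$ be the compact interval $[-\infty,\infty]$, and put $1/{\pm\infty}=0$. For $f\colon X\to\Real$, the \emph{entropic mean} is
\[
 M_t(f;\mu)=\tfrac1t\log\Ex_\mu e^{tf}.
\]
At $t=-\infty,0,\infty$ it is defined by continuity, and equals the minimum on the support, the expectation, and the maximum on the support, respectively.

Entropic means are monotone in $f$, commute with adding constants, and are jointly continuous in $(t,f)$. They increase strictly in $t$ unless $f$ is constant on the support. Moreover, $M_t(-f;\mu)=-M_{-t}(f;\mu)$, and
\begin{equation}\label{eq:tower}
 M_t(f;\mu k)=M_t(u\mapsto M_t(f;k_u);\mu).
\end{equation}
In particular, $M_t$ is additive on independent sums.

Let $\mu$ have full support, and write $\KL P\mu=\Ex_P\log(P/\mu)$. For continuous $\psi\colon\D X\to\Real$, put
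\[
 \opt^\mu_t\psi=
 \begin{cases}
  \max_P\,(\psi(P)-\frac1t\KL P\mu)&t>0,\\
  \psi(\mu)&t=0,\\
  \min_P\,(\psi(P)-\frac1t\KL P\mu)&t<0.
 \end{cases}
\]
The Gibbs variational principle reads
\begin{equation}\label{eq:gibbs}
 M_t(f;\mu)=\opt_t^\mu(P\mapsto\Ex_Pf).
\end{equation}

\subsection{Types}

\noindent The \emph{type} of a word in $X^n$ is its empirical distribution. There are at most $(n+1)^{|X|}$ such \emph{$n$-types}, and every distribution is within $O(1/n)$ of one. The probability $\hat\mu_n(P)$ of the $n$-type~$P$ under $\mu^n$ satisfies~\cite[Section~11.1]{CT06}
\begin{equation}\label{eq:types}
 (n+1)^{-|X|}\le\hat\mu_n(P)\,e^{n\KL P\mu}\le1.
\end{equation}
Transportation polytopes with integer marginals have integer vertices. Hence, for every word $x$ of type $P$ and every $n$-type~$Q$ on $Y$, there is a word $y$ of type $Q$ with
\begin{equation}\label{eq:words}
 r^{\boxplus n}(x,y)=n\,\Kant\,r(P,Q).
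\end{equation}

\section{Compositional relators}\label{sec:relators}

\noindent A \emph{problem} is a triple $\pa=(\mu,r,\nu)$ with $\mu\in\D X$, $\nu\in\D Y$ and $r\colon X\times Y\to[0,\infty)$. In a \emph{signed problem}, $r$ may also take negative values. We put $\pa^\circ=(\nu,r^\circ,\mu)$, $\pa+c=(\mu,r+c,\nu)$, and
\[
 \pa\otimes\pa'=(\mu\otimes\mu',\ r\boxplus r',\ \nu\otimes\nu').
\]
Tensor powers are written $\pa^n$. The problem on singletons with cost $c$ is $\underline c$. A problem $(\zeta,d,\zeta)$ is \emph{neutral} if $d$ vanishes on the diagonal. If moreover $d=R$ off the diagonal, we denote it by~$\pd_\zeta^R$.

\begin{defn}[Relator]
A \emph{relator} $L$ assigns a number $L\pa\in[0,\infty)$ to each problem, such that
\begin{description}
\item[(R1)] $L(\mu,r,\nu)$ is monotone in $r$;
\item[(R2)] $L(\mu,r\circ(p\times q),\nu)=L(\D p(\mu),r,\D q(\nu))$ for all maps $p,q$;
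\item[(R3)] $L$ vanishes on neutral problems.
\end{description}
Its \emph{converse} is $L^\circ\pa=L(\pa^\circ)$, and $L$ is \emph{symmetric} if $L=L^\circ$.
\end{defn}

\noindent These are quantitative versions of the axioms of relational connectors~\cite{NRSW24}. By (R2), we may assume full supports, treat $\otimes$ as associative and commutative, and identify $\pa\otimes\underline c$ with $\pa+c$.

\begin{defn}[Composition laws]
We consider the following \emph{triangle}, \emph{parallel} and \emph{sequential} laws.
\begin{description}
\item[(T)] $L(\mu,r'\cdot r,\xi)\le L(\mu,r,\nu)+L(\nu,r',\xi)$.
\item[(P)] $L(\pa\otimes\pb)\le L\pa+L\pb$.
\item[(S)] $L(\pa+c)\le L\pa+c$ for $c\ge0$, and for all kernels $k,l$,
\begin{equation}\label{eq:bind}
 L(\mu k,r,\nu l)\le L(\mu,q,\nu),
\end{equation}
where $q(u,v)=L(k_u,r,l_v)$.
\end{description}
A relator is \emph{additive} if (P) holds with equality.
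\end{defn}

\noindent Every $[0,\infty]$-valued lax extension of the finite distribution functor that is finite on finite costs restricts to a relator satisfying (T). Here, (R2) is the usual naturality of lax extensions~\cite{HST14}.

Additivity expresses that the distance of a composite is determined by the distances of its parts. Indeed, suppose that $L\underline c=c$ for all $c$, and that $L(\pa\otimes\pb)$ is \emph{any} function of $L\pa$ and $L\pb$. Evaluating at constant problems shows that this function is addition.

\begin{lem}\label{lem:laws}
Law (S) implies (P). Under (T), law (P) holds iff $L(\pa\otimes\pd)\le L\pa$ for all $\pa$ and all neutral $\pd$.
\end{lem}
\begin{proof}
Let $\pa=(\mu,r,\nu)$ and $\pb=(\mu',r',\nu')$. For the first claim, apply~\eqref{eq:bind} with $k_x=\delta_x\otimes\mu'$ and $l_y=\delta_y\otimes\nu'$, noting that $q\le r+L\pb$. For the second, `only if' follows from (R3). For `if', observe that $\pa\otimes\pb$ is the composite of $\pa\otimes\pd^R_{\mu'}$ and $\pd^R_\nu\otimes\pb$ when $R$ is large.
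\end{proof}

\noindent For lax extensions, (P) thus says only that running the same component alongside two systems does not move them apart.

\begin{expl}
The distances $W_p=\min_\gamma\|r\|_{L^p(\gamma)}$, where $\gamma$ ranges over couplings and $1\le p\le\infty$, satisfy (T) and (S). More generally, taking products of couplings shows that (P) holds for every Wasserstein extension defined by a well-behaved modality~\cite{BBKK18}.
\end{expl}

We next express additivity in terms of systems. Let $\alpha\colon X\to\D(\mathcal A\times X)$ and $\beta\colon Y\to\D(\mathcal B\times Y)$ be labelled Markov chains, with label costs $d\colon\mathcal A\times\mathcal B\to[0,\infty)$. Their \emph{behavioural distance} is the supremum of the increasing sequence given by $b_0=0$ and
\[
 b_{j+1}(x,y)=L(\alpha(x),d\boxplus b_j,\beta(y)).
\]
In a \emph{synchronous product}, the components move independently and label costs are added.

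\begin{prop}
Behavioural distance is additive under all synchronous products iff $L$ is additive.
\end{prop}
\begin{proof}
If $L$ is additive, then so is each $b_j$, by induction. Conversely, $L(\mu,r,\nu)$ is the behavioural distance between two chains that emit one label according to $\mu$ and $\nu$, respectively, and afterwards repeat a fresh label of cost $0$.
\end{proof}

\section{Entropic lax couplings}\label{sec:entropic}

\noindent It is convenient to define $E_{s,t}$ by price pairs and then recover~\eqref{eq:cost}.

\begin{defn}
For $s,t\in\T$ and a signed problem, put
\[
 E_{s,t}(\mu,r,\nu)=\max_{(f,g)}\,(M_s(f;\mu)-M_t(g;\nu)),
\]
where $(f,g)$ ranges over the price pairs for $r$. Put $E_t=E_{t,t}$, and $E_m=\int E_t\,dm(t)$ for a finite Borel measure $m$ on $\T$.
\end{defn}

\noindent The maximum may be taken over $C_r$. It therefore exists and is continuous in $(s,t)$. We have $E_{s,t}(\pa+c)=E_{s,t}\pa+c$, and the substitution $(f,g)\mapsto(-g,-f)$ gives
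\begin{equation}\label{eq:converse}
 E_{s,t}^\circ=E_{-t,-s}.
\end{equation}

\begin{lem}\label{lem:E}
For $s\le t$, $E_{s,t}$ is an additive relator satisfying~(S). For all $s,t,u\in\T$,
\begin{equation}\label{eq:graded}
 E_{s,u}(\mu,r'\cdot r,\xi)\le E_{s,t}(\mu,r,\nu)+E_{t,u}(\nu,r',\xi).
\end{equation}
Hence every $E_m$ is an additive relator satisfying (T).
\end{lem}

\begin{prop}[Duality]\label{prop:dual}
Let $\mu,\nu$ have full support, and let $t>0$. Then $E_{s,t}(\mu,r,\nu)=\opt^\mu_s\psi_t$, where
\[
 \psi_t(P)=\min_Q\,\bigl(\Kant\,r(P,Q)+\tfrac1t\KL Q\nu\bigr).
\]
\end{prop}

\noindent Together with~\eqref{eq:converse} and $E_0=\Kant$, this gives the description~\eqref{eq:cost} for all $s\le t$.

\begin{expl}\label{expl:E}
\begin{enumerate}[wide]
\item On full supports, $E_\infty=\max_x\min_y r(x,y)$. This is the one-step simulation distance. Its converse is $E_{-\infty}$.
\item For $0<t<\infty$, substitute $F=e^{tf}$ and $G=e^{tg}$. Then $e^{tE_t}$ is the maximum of $\Ex_\mu F$ subject to $G\ge0$, $\Ex_\nu G\le1$ and $F(x)\le e^{tr(x,y)}G(y)$. The dual linear program gives
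\[
 E_t=\min_{\gamma_1=\mu}\max_y\frac1t\log\frac{\sum_x\gamma(x,y)e^{tr(x,y)}}{\nu(y)}.
\]
So $E_t$ is also a plain minimum over lax couplings, in which mass grows in transit. On metrics, $\max(E_1,E_{-1})$ is the multiplicative Kantorovich distance~\cite{CGPX14}.
\item\label{item:HK} The logarithmic entropy-transport problem~\cite{LMS18} between finite measures $a\mu$ and $b\nu$, where $a,b>0$, minimizes over measures $\theta\gamma$ of arbitrary mass $\theta$. Its objective is $\theta$ times~\eqref{eq:cost} at $(s,t)=(-1,1)$, plus
\[
 \theta\log(\theta^2/(ab))-2\theta+a+b.
\]
Minimizing over $\gamma$ and $\theta$ yields
\[
 a+b-2\sqrt{ab}\,\exp\bigl(-\tfrac12E_{-1,1}(\mu,r,\nu)\bigr).
\]
For a metric $d<\pi/2$ and $r=-\log\cos^2d$, this is the squared Hellinger-Kantorovich distance.
\end{enumerate}
\end{expl}

\begin{rem}
Inequality~\eqref{eq:graded} is an ordinary triangle inequality between the pairs $(s,\mu)$, $(t,\nu)$ and $(u,\xi)$. The whole family is thus a single extension of the functor $\T\times\D$ that satisfies (T). In this way, Kullback-Leibler transport fits into the hemimetric setting of~\cite{WS25} once the parameter is made part of the system type.
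\end{rem}

\section{The classification}\label{sec:main}

\begin{thm}\label{thm:A}
A relator is additive and satisfies (T) iff it equals $E_m$ for a finite Borel measure $m$ on $\T$. The measure is unique.
\end{thm}

\begin{thm}\label{thm:B}
A nonzero relator is additive and satisfies (S) iff it equals $E_{s,t}$ for some $s\le t$ in $\T$. The parameters are unique, and (T) holds iff $s=t$.
\end{thm}

\noindent If $L$ satisfies (P), then by Fekete's lemma it has a \emph{rate}
\[
 L^\infty\pa=\lim_{n\to\infty}\tfrac1nL(\pa^n)=\inf_{n\ge1}\tfrac1nL(\pa^n).
\]
We order relators pointwise, and read an empty maximum as~$0$.

\begin{thm}\label{thm:C}
Let $L$ be a relator and $\pa$ a problem.
\begin{enumerate}
\item If $L$ satisfies (T) and (P), then
\[L^\infty\pa=\max\{E_m\pa\mid E_m\le L\}.\]
\item If $L$ satisfies (S), then
\[L^\infty\pa=\max\{E_{s,t}\pa\mid s\le t,\ E_{s,t}\le L\}.\]
\item If $L$ satisfies (T) and (S), then
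\[L^\infty\pa=\max\{E_t\pa\mid E_t\le L\}.\]
\end{enumerate}
\end{thm}

\begin{rem}
A relator satisfying (T) extends to a lax extension on arbitrary sets and $[0,\infty]$-valued relations: restrict to the supports, and take the supremum over all truncations $\min(r,N)$. Theorem~\ref{thm:A} therefore also classifies, on all relations, the additive lax extensions that are finite on finite costs and continuous along truncations.
\end{rem}

\section{Additive relators}\label{sec:additive}

\noindent The proofs of Theorems~\ref{thm:A} and~\ref{thm:B} rest on two lemmas. The first turns lax couplings into exact couplings of many copies.

\begin{lem}[Large samples]\label{lem:large}
Let $\pa=(\mu,r,\nu)$ be a signed problem with $E_t\pa<0$ for all $t\in\T$. For all sufficiently large~$n$, there is a coupling of $\mu^n$ and $\nu^n$ on whose support $r^{\boxplus n}\le0$.
\end{lem}
\begin{proof}[Proof (sketch)]
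By duality, every atypical type on either side can be transported at nonpositive cost to an exponentially more probable type on the other side. Strassen's theorem then couples the types, and a common random permutation couples the words. The full proof is in the appendix.
\end{proof}

\noindent The second lemma provides one random choice among finitely many alternatives that is nearly optimal for all $t$ at once. This is possible because different entropic means concentrate on different rare events.

\begin{lem}[Selection]\label{lem:select}
Let $a_i,b_i\colon\T\to\Real$ be continuous, with $i$ in a finite nonempty set $I$, and let $\epsilon>0$. There are a finite set $Z$, a distribution $\zeta\in\D Z$ and maps $h\colon Z\to\Real$, $\iota\colon Z\to I$ such that for all $t\in\T$,
\begin{multline*}
 M_t(h+a_{\iota(-)}(t);\zeta)-M_t(h+b_{\iota(-)}(t);\zeta)\\
 \ge\max_i\,(a_i(t)-b_i(t))-\epsilon.
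\end{multline*}
\end{lem}

For the rest of this section, let $A$ be an additive relator, and put $\kappa=A\underline1$. The map $c\mapsto A\underline c$ is additive and monotone, so it equals $\kappa c$. We extend $A$ to signed problems by $A\pa=A(\pa+c)-\kappa c$ for large $c$. This preserves (R1), (R2), additivity and (T). It also preserves (S) when $\kappa=1$.

A \emph{variable} is a pair $\vf=(f,\mu)$ with $f\colon X\to\Real$ and $\mu\in\D X$. We write $M_t\vf=M_t(f;\mu)$, and $\vz$ for the zero variable on a singleton. Given also $\vg=(g,\nu)$, let $[\vf,\vg]$ be the signed problem from $\mu$ to $\nu$ with cost $f(x)-g(y)$. Any price pair $(f',g')$ for this cost satisfies $f'-f\le c\le g'-g$ for some constant $c$. Therefore
\begin{equation}\label{eq:separable}
 E_{s,t}[\vf,\vg]=M_s\vf-M_t\vg.
\end{equation}
Define two modalities by $\lambda\vf=A[\vf,\vz]$ and $\rho\vg=-A[\vz,\vg]$. Since $[\vf,\vg]$ is the tensor of $[\vf,\vz]$ and $[\vz,\vg]$,
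\begin{equation}\label{eq:split}
 A[\vf,\vg]=\lambda\vf-\rho\vg.
\end{equation}
The cost of $[\vf,\vf]$ lies below that of a neutral problem, so
\begin{equation}\label{eq:lr}
 \lambda\le\rho.
\end{equation}

\begin{lem}\label{lem:stars}
\begin{enumerate}[wide]
\item For every signed problem, $A\pa\le\kappa\max_tE_t\pa$.
\item (Cf.~\cite{MPST24}.) There is a unique finite Borel measure $m$ on $\T$ such that $\lambda\vf=\int M_t\vf\,dm(t)$ for all $\vf$. Its mass is $\kappa$.
\item The rational span of the functions $t\mapsto M_t\vf$ is dense in $C(\T)$.
\end{enumerate}
\end{lem}

\noindent The best price pair for $E_t\pa$ depends on $t$. After adding a neutral component, one pair serves for all $t$.

\begin{lem}\label{lem:universal}
For every problem $\pa$ and $\epsilon>0$, there are variables $\vf,\vg$ with $A[\vf,\vg]\le A\pa$ and
\[
 E_t\pa-\epsilon\le M_t\vf-M_t\vg\le E_t\pa\qquad(t\in\T).
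\]
\end{lem}
\begin{proof}
Let $\pa=(\mu,r,\nu)$. By compactness of $\T$, there are finitely many price pairs $(f_i,g_i)$ such that for each $t$, one of them attains $E_t\pa$ up to $\epsilon/2$. Apply Lemma~\ref{lem:select} with error $\epsilon/2$ to $a_i(t)=M_t(f_i;\mu)$ and $b_i(t)=M_t(g_i;\nu)$. On $\zeta\otimes\mu$ and $\zeta\otimes\nu$, put
\begin{align*}
 f(z,x)&=h(z)+f_{\iota(z)}(x),\\
 g(z,y)&=h(z)+g_{\iota(z)}(y).
\end{align*}
The lower bound follows from~\eqref{eq:tower}. For large $R$, the pair $(f,g)$ is a price pair for $\pd^R_\zeta\otimes\pa$. So $A'[\vf,\vg]\le A'\pa$ for every additive relator $A'$. Taking $A'=A$ and $A'=E_t$ gives the other two inequalities.
\end{proof}

\begin{prop}\label{prop:diagonal}
If $\lambda=\rho$, then $A=E_m$, with $m$ as in Lemma~\ref{lem:stars}.
\end{prop}
\begin{proof}
Take $\vf,\vg$ as in Lemma~\ref{lem:universal}. By~\eqref{eq:split},
\[
 A\pa\ge\lambda\vf-\lambda\vg\ge E_m\pa-\kappa\epsilon.
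\]
Also, $E_t(\pa\otimes[\vg,\vf])\le\epsilon$ for all $t$. By Lemma~\ref{lem:stars}, this implies $A\pa+A[\vg,\vf]\le\kappa\epsilon$, and hence
\[
 A\pa\le\lambda\vf-\lambda\vg+\kappa\epsilon\le E_m\pa+\kappa\epsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:A})]
`If' is Lemma~\ref{lem:E}. Conversely, let $A$ satisfy (T). The problem $[\vz,\vf]$ followed by $[\vf,\vz]$ composes to $\underline0$, so $0\le\lambda\vf-\rho\vf$. With~\eqref{eq:lr}, we get $\lambda=\rho$, and Proposition~\ref{prop:diagonal} applies. Uniqueness follows from~\eqref{eq:separable} and Lemma~\ref{lem:stars}.
\end{proof}

The sequential law rules out proper mixtures.

\begin{lem}\label{lem:point}
If $A\ne0$ satisfies (S), then $\kappa=1$, $\lambda=M_s$ and $\rho=M_t$ for some $s\le t$.
\end{lem}
\begin{proof}
On singletons, (S) gives $\kappa\le1$ and $\kappa\le\kappa^2$. Since $A(\mu,r,\nu)\le\kappa\max r$ and $A\neq0$, we have $\kappa=1$.

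Choose a nonconstant variable $\vu=(u,\mu)$ of full support, shifted so that $\lambda\vu=0$. Apply Lemma~\ref{lem:select} to $a_1(t)=M_t\vu$ and $a_2=b_1=b_2=0$, and put $\vh=(h,\zeta)$. Define $\vf$ on $\zeta\otimes\mu$ by $f(z,x)=h(z)+u(x)$ if $\iota(z)=1$, and $f(z,x)=h(z)$ otherwise. For fixed $z$, the modality $\lambda$ assigns the value $h(z)$ to $f(z,-)$. Thus~\eqref{eq:bind} gives $\lambda\vf\le\lambda\vh$. By~\eqref{eq:tower} and the choice of~$\zeta$,
\[
 0\ge\lambda\vf-\lambda\vh\ge\int\max(M_t\vu,0)\,dm(t)-\epsilon.
\]
As $\epsilon$ is arbitrary and $\int M_t\vu\,dm=0$, it follows that $M_t\vu=0$ for $m$-almost all $t$. But $M_t\vu$ increases strictly in $t$. So $m$ is a point mass, that is, $\lambda=M_s$ for some $s$.

The same argument applies to $A^\circ$, whose left modality is $\vf\mapsto-\rho(-\vf)$. Hence $\rho=M_t$ for some $t$. Finally, \eqref{eq:lr} gives $s\le t$.
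\end{proof}

\begin{lem}\label{lem:upper}
In the situation of Lemma~\ref{lem:point}, if $t>0$, then $A\le E_{s,t}$.
\end{lem}
\begin{proof}[Proof (sketch)]
A shared random permutation costs nothing. It reduces $\pa^n$ to a problem with polynomially many points, on which the two modalities evaluate to the formula of Proposition~\ref{prop:dual}. The full proof is in the appendix.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:B})]
`If' is Lemma~\ref{lem:E}. Conversely, take $s\le t$ from Lemma~\ref{lem:point}. If $s=t$, apply Proposition~\ref{prop:diagonal}. If $s<t$, then $t>0$ or $s<0$. Passing to $A^\circ$ if necessary, assume $t>0$. Then $A\le E_{s,t}$ by Lemma~\ref{lem:upper}. On the other hand, every price pair for $\pa$ gives
\[
 A\pa\ge A[\vf,\vg]=M_s\vf-M_t\vg,
\]
so $A\ge E_{s,t}$. The parameters are unique by~\eqref{eq:separable}. We have seen that (T) forces $\lambda=\rho$, hence $s=t$, and~\eqref{eq:graded} gives the converse.
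\end{proof}

\section{Rates}\label{sec:rates}

\noindent We reduce Theorem~\ref{thm:C} to the additive case. Fix one of the three sets of laws in that theorem, and call a relator \emph{admissible} if it satisfies them. In each case, (P) holds by Lemma~\ref{lem:laws}.

Suppose that $L$ is admissible and $L=L^\infty$, so that $L(\pb^n)=nL\pb$. The \emph{localization} of $L$ at a problem $\pb$ is
\[
 L_\pb\pa=\lim_{n\to\infty}\bigl(L(\pa\otimes\pb^n)-nL\pb\bigr).
\]
The sequence is nonincreasing by (P). It is nonnegative, as one sees by replacing the cost of $\pa$ with $0$. By construction,
\begin{equation}\label{eq:local}
 L_\pb\le L,\qquad L_\pb(\pa\otimes\pb)=L_\pb\pa+L\pb.
\end{equation}

\begin{lem}\label{lem:closure}
Admissibility is preserved by taking rates, by localization of relators with $L=L^\infty$, and by infima of nonempty chains.
\end{lem}

\begin{proof}[Proof (Theorem~\ref{thm:C})]
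Every additive $A\le L$ satisfies $A\le L^\infty$. By Theorems~\ref{thm:A} and~\ref{thm:B}, it therefore suffices to find, for a given problem $\pb$, an admissible additive $A\le L$ with $A\pb=c$, where $c=L^\infty\pb$.

Let $\mathcal Z$ be the set of admissible $L'\le L$ such that
\[
 L'(\pa\otimes\pb)=L'\pa+c\quad\text{for all }\pa.
\]
It contains $(L^\infty)_\pb$. The displayed equation is preserved by all three operations in Lemma~\ref{lem:closure}, including localization at problems other than $\pb$. By Zorn's lemma, $\mathcal Z$ has a minimal element $A$.

Since $A^\infty\le A$ belongs to $\mathcal Z$, we have $A=A^\infty$. For every problem $\pe$, the localization $A_\pe\le A$ then belongs to $\mathcal Z$, so $A_\pe=A$. By~\eqref{eq:local}, $A$ is additive. Taking $\pa=\underline0$ in the displayed equation gives $A\pb=c$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Unbalanced transport}

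\noindent Theorem~\ref{thm:B} and~\eqref{eq:converse} characterize the symmetric case.

\begin{cor}\label{cor:sym}
The nonzero symmetric additive relators satisfying (S) are the Kantorovich extension and the relators
\[
 \min_\gamma\bigl(\Ex_\gamma r+\theta\,\KL{\gamma_1}\mu+\theta\,\KL{\gamma_2}\nu\bigr),\quad 0\le\theta<\infty,
\]
where $\gamma$ ranges over the distributions on the product of the supports.
\end{cor}

\noindent For $\theta>0$, these are the logarithmic entropy-transport problems, up to scaling and the transformation in Example~\ref{expl:E}(\ref{item:HK}).

\subsection{Wasserstein distances}

\noindent Call $L$ \emph{$\ell^p$-additive} if $r\mapsto L(\mu,r^{1/p},\nu)^p$ defines an additive relator. This says that combining costs by the $\ell^p$-norm combines distances by the $\ell^p$-norm.

\begin{cor}
For $1\le p<\infty$, $W_p$ is the only nonzero symmetric $\ell^p$-additive relator that satisfies (T), \eqref{eq:bind}, and $L\underline c\le c$.
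\end{cor}
\begin{proof}
$W_p$ has these properties. Given such an $L$, the relator $A(\mu,r,\nu)=L(\mu,r^{1/p},\nu)^p$ is nonzero, symmetric and additive, and satisfies (S). So $A=E_{-t,t}$ for some $t\ge0$.

Suppose $t>0$. Pass from a point to the uniform distribution on two points with costs $(0,R)$, and from there to a point with costs $(R,0)$. The composite is $\underline R$. Thus (T) gives $R\le2((\log2)/t)^{1/p}$ for every $R$, a contradiction. Hence $A=\Kant$ and $L=W_p$.
\end{proof}

\subsection{The spectrum of rates}

\begin{cor}
The assignment $S\mapsto\max_{t\in S}E_t$ is a bijection from the closed subsets of $\T$ to the rates of relators satisfying (T) and (S).
\end{cor}
\begin{proof}
Each such maximum satisfies (T) and (S) and is its own rate. Surjectivity is Theorem~\ref{thm:C}, since $\{t\mid E_t\le L\}$ is closed. For injectivity, suppose $E_u\le\max_{t\in S}E_t$. Then $S\neq\emptyset$, and the inequality extends to signed problems. By~\eqref{eq:separable}, $\phi(u)\le\max_S\phi$ for all $\phi$ of the form $t\mapsto M_t\vf-M_t\vg$. These functions form a group, so by Lemma~\ref{lem:stars}(3) the inequality holds for all continuous $\phi$. Hence $u\in S$.
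\end{proof}

\subsection{Bounded distances}

\noindent Bounded distances have rate $0$, but Theorem~\ref{thm:C} also describes how fast they saturate. Let $d\colon X\times Y\to[0,1)$. Compare words by $d^{(n)}=1-\prod_i(1-d(x_i,y_i))$, in line with the bounds for parallel composition in~\cite{GLT16}. Put $r=-\log(1-d)$. We claim that
\begin{multline*}
 \lim_n-\tfrac1n\log\bigl(1-\Kant\,d^{(n)}(\mu^n,\nu^n)\bigr)\\
 =\min_\gamma\bigl(\Ex_\gamma r+\max(\KL{\gamma_1}\mu,\KL{\gamma_2}\nu)\bigr).
\end{multline*}
Related exponents are computed in~\cite{Yu23}.

Indeed, the left side is the rate of the relator $L$ that minimizes $M_{-1}(r;\gamma)$ over exact couplings. It satisfies (S) by~\eqref{eq:tower}. By~\eqref{eq:separable}, $E_{s,t}\le L$ holds iff $M_sf-M_tg\le M_{-1}(f-g)$ for all $f,g$ on a common finite probability space. This is H\"older's inequality for $e^{-f}$ and $e^g$, which holds iff $s<0<t$ and $1/|s|+1/t\le1$. The claim follows from Theorem~\ref{thm:C}, Proposition~\ref{prop:dual} and the minimax theorem.

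\section{Conclusion and future work}

\noindent We have classified the additive extensions of the distribution functor under either the triangle law or the sequential law, and the rates of all extensions that obey the corresponding composition laws. In each case, the answer consists of lax couplings priced by Kullback-Leibler divergence.

The results have limits. For a non-additive relator they determine the rate, and not the relator itself. They do not cover the sup-metric on products, which is also raised in~\cite{WS25}, nor additive relators that satisfy neither (T) nor (S). Finally, the classification is specific to distributions. The argument of Section~\ref{sec:rates} uses little beyond the monad structure, which suggests determining the additive relators of other commutative monads.

\onecolumn
\appendix

\section*{Proof of Lemma~\ref{lem:E}}

\noindent For $r\ge0$, the pair $(0,0)$ is a price pair, so $E_{s,t}\ge0$. Also $E_{s,t}\le\max r$, and (R1) is clear.

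For (R2), a price pair for $r$ pulls back to one for $r\circ(p\times q)$ with the same value. Conversely, let $(f',g')$ be a price pair for $r\circ(p\times q)$. Let $f$ be the fibrewise maximum of $f'$ and $g$ the fibrewise minimum of $g'$. On empty fibres, take $f$ sufficiently small and $g$ sufficiently large. Then $(f,g)$ is a price pair for $r$ with $f\circ p\ge f'$ and $g\circ q\le g'$.

For (R3), a price pair for a neutral problem satisfies $f\le g$. So $M_s(f;\zeta)\le M_t(g;\zeta)$ when $s\le t$.

For (S), let $(f,g)$ be a price pair for $r$. Then $u\mapsto M_s(f;k_u)$ and $v\mapsto M_t(g;l_v)$ form a price pair for $q(u,v)=E_{s,t}(k_u,r,l_v)$, and~\eqref{eq:tower} gives~\eqref{eq:bind}. The shift inequality holds with equality. Law (P) follows by Lemma~\ref{lem:laws}. The reverse inequality follows by adding optimal price pairs for the two factors.

For~\eqref{eq:graded}, let $(f,h)$ be a price pair for $r'\cdot r$, and put $g(y)=\max_x(f(x)-r(x,y))$. Then $(f,g)$ is a price pair for $r$, $(g,h)$ is one for $r'$, and $M_sf-M_uh=(M_sf-M_tg)+(M_tg-M_uh)$. \qed

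\section*{Proof of Proposition~\ref{prop:dual}}

\noindent The expression $\Ex_Pf-\Ex_Qg+\frac1t\KL Q\nu$ is continuous, convex in $Q$, and affine in $(f,g)\in C_r$. By~\eqref{eq:KR}, the minimax theorem and~\eqref{eq:gibbs},
\[
 \psi_t(P)=\max_{(f,g)\in C_r}\bigl(\Ex_Pf-M_t(g;\nu)\bigr).
\]
It remains to exchange $\opt^\mu_s$ with this maximum and to apply~\eqref{eq:gibbs} again. For $s\ge0$ the exchange is trivial. For $s<0$, the expression $\Ex_Pf-\frac1s\KL P\mu-M_t(g;\nu)$ is convex in $P$. It is concave in $(f,g)$, because $M_t$ is convex for $t>0$. So the minimax theorem applies once more. \qed

\section*{Proof of Lemma~\ref{lem:large}}

\noindent Assume full supports, and abbreviate $W(P,Q)=\Kant\,r(P,Q)$, $I(P)=\KL P\mu$ and $J(Q)=\KL Q\nu$. These functions are uniformly continuous and convex. By compactness of $\T$, there is $\epsilon>0$ with $E_t\pa\le-2\epsilon$ for all $t$. Since $W(\mu,\nu)=E_0\pa<0$, there is $\delta>0$ such that
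\begin{equation}\label{eq:typical}
 I(P)\le\delta\text{ and }J(Q)\le\delta\quad\Longrightarrow\quad W(P,Q)\le0.
\end{equation}

\emph{Step 1: atypical types.} We claim that there is $\eta>0$ such that, for all large $n$ and all $P$ with $I(P)>\delta$, some $n$-type $Q$ satisfies
\begin{equation}\label{eq:atypical}
 W(P,Q)\le0,\qquad J(Q)\le I(P)-\eta.
\end{equation}
Consider the convex program that minimizes $W(P,Q)$ subject to $J(Q)\le I(P)$. It is strictly feasible at $Q=\nu$. By Lagrange duality and Proposition~\ref{prop:dual}, its value is
\[
 \sup_{\beta\ge0}\min_Q\bigl(W(P,Q)+\beta(J(Q)-I(P))\bigr)
 =\sup_{0<t\le\infty}\bigl(\psi_t(P)-\tfrac1tI(P)\bigr)\le-2\epsilon.
\]
Let $Q_0$ be a minimizer, and put $Q_1=(1-\theta)Q_0+\theta\nu$. For a small $\theta>0$ independent of $P$, we have $W(P,Q_1)\le-\epsilon$. By convexity, $J(Q_1)\le I(P)-\theta\delta$. Rounding $Q_1$ to an $n$-type proves the claim with $\eta=\theta\delta/2$. By~\eqref{eq:converse}, the same claim holds with the two sides exchanged.

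\emph{Step 2: coupling the types.} Let $B$ and $C$ be nonempty sets of $n$-types with $W>0$ on $B\times C$. By~\eqref{eq:typical}, either $I>\delta$ on all of $B$, or $J>\delta$ on all of $C$. By symmetry, assume the former. Let $P$ minimize $I$ on $B$, and choose $Q$ as in~\eqref{eq:atypical}. Then $Q\notin C$. As soon as $e^{n\eta}\ge(n+1)^{|X|+|Y|}$, estimate~\eqref{eq:types} gives
\[
 \hat\mu_n(B)\le(n+1)^{|X|}e^{-nI(P)}\le(n+1)^{-|Y|}e^{-nJ(Q)}\le\hat\nu_n(Q)\le1-\hat\nu_n(C).
\]
By Strassen's theorem, $\hat\mu_n$ and $\hat\nu_n$ have a coupling supported in $\{W\le0\}$.

\emph{Step 3: coupling the words.} Draw $(P,Q)$ from this coupling. Take words of these types satisfying~\eqref{eq:words}, and apply the same independent, uniformly random permutation to both. Each resulting word is uniform given its type, so the marginals are $\mu^n$ and $\nu^n$. The cost is $nW(P,Q)\le0$. \qed

\section*{Proof of Lemma~\ref{lem:select}}

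\noindent Put $\phi=\max_i(a_i-b_i)$, and let $B$ bound all $|a_i|$ and $|b_i|$. The open sets $U_i=\{a_i-b_i>\phi-\epsilon/2\}$ cover $\T$. Hence there are points $-\infty=\tau_0<\tau_1<\dots<\tau_N=\infty$ and a map $\iota$ on $Z=\{1,\dots,N\}$ with $[\tau_{z-1},\tau_z]\subseteq U_{\iota(z)}$. For a parameter $R>0$, put
\[
 \ell_z(t)=\sum_{1\le j<z}(t-\tau_j),\qquad h(z)=R(z-1),\qquad \zeta(z)\propto e^{R\ell_z(0)}.
\]
For real $t$, we then have $\zeta(z)e^{th(z)}\propto e^{R\ell_z(t)}$.

Call $z$ \emph{bad} for $t\in\Real$ if $t\notin U_{\iota(z)}$. In that case $t>\tau_z$ or $t<\tau_{z-1}$. Let $z'\in Z$ be $z+1$ or $z-1$, respectively. Then
\[
 \ell_{z'}(t)-\ell_z(t)=\operatorname{dist}(t,[\tau_{z-1},\tau_z])\ge\delta(1+|t|)
\]
for some $\delta>0$ independent of $t$, $z$ and $R$. Indeed, outside $U_{\iota(z)}$ this distance is bounded away from $0$ and grows linearly in $|t|$.

Fix $t\in\Real$. The gradient of the map $u\mapsto M_t(h+u;\zeta)$ on $\Real^Z$ is the probability vector $w_z\propto e^{R\ell_z(t)+tu_z}$; this includes the case $t=0$. By the mean value theorem, the difference in the statement equals
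\[
 \sum_zw_z\,(a_{\iota(z)}(t)-b_{\iota(z)}(t)),
\]
with $w$ evaluated at some $u$ satisfying $|u_z|\le B$ for all $z$. If $R\delta\ge2B$, then every bad $z$ has
\[
 w_z\le w_z/w_{z'}\le e^{-R\delta(1+|t|)+2B|t|}\le e^{-R\delta}.
\]
So the difference is at least $\phi(t)-\epsilon/2-4BNe^{-R\delta}$. For large $R$, this is at least $\phi(t)-\epsilon$ for all real $t$. The cases $t=\pm\infty$ follow by continuity. \qed

\section*{Proof of Lemma~\ref{lem:stars}}

\noindent\emph{(1)} Let $c>\max_tE_t\pa$. Lemma~\ref{lem:large}, applied to $\pa-c$, provides some $n$ and a coupling $\gamma$. Pull $(\pa-c)^n$ back along the two projections from the support of $\gamma$. The result is a signed problem $(\gamma,r',\gamma)$ with $r'\le0$ on the diagonal. It lies below the neutral problem $(\gamma,\max(r',0),\gamma)$. By (R1)--(R3) and additivity, $n(A\pa-\kappa c)\le0$.

\emph{(2)} Let $c>\max_t(M_t\vf-M_t\vg)$. Apply Lemma~\ref{lem:large} to $[\vf,\vg]-c$. On the support of the resulting coupling, $\sum_if(x_i)\le\sum_ig(y_i)+nc$. By (R1), (R2) and additivity, $n\lambda\vf\le n\lambda\vg+n\kappa c$. Thus
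\begin{equation}\label{eq:dominate}
 \lambda\vf-\lambda\vg\le\kappa\max_t(M_t\vf-M_t\vg).
\end{equation}
The functions $t\mapsto M_t\vf-M_t\vg$ form a subgroup $G$ of $C(\T)$, since $M_t$ is additive on independent sums. So is $\lambda$. Hence~\eqref{eq:dominate} shows that assigning $\lambda\vf-\lambda\vg$ to such a function is a well-defined additive map $\Lambda\colon G\to\Real$ with $\Lambda\phi\le\kappa\max\phi$.

Extend $\Lambda$ to the rational span of $G$, and then by continuity to its closure, which is a real subspace. By the Hahn-Banach theorem, it extends to a linear functional on $C(\T)$ with the same bound. This functional is positive and sends $1$ to $\kappa$. The Riesz representation theorem yields $m$.

For uniqueness, let $m$ be any finite Borel measure, and let $b>0$. Let $\vu_n$ take the value $n$ with probability $e^{-bn}$, and $0$ otherwise. The numbers $\frac1nM_t\vu_n\in[0,1]$ converge to $\max(1-b/t,0)$ for $t>0$, and to $0$ for $t\le0$. So the integrals $\int M_t\vf\,dm$ determine
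\[
 \Gamma(b)=\int_{(0,\infty]}\max(1-b/t,0)\,dm(t).
\]
We have $\lim_{b\to\infty}\Gamma(b)=m(\{\infty\})$, and the right derivative of $\Gamma$ is $-\int_{(b,\infty)}t^{-1}\,dm(t)$. This determines $m$ on $(0,\infty]$. The variables $-\vu_n$ determine it on $[-\infty,0)$, and constant variables determine its total mass.

\emph{(3)} Suppose a finite signed measure annihilates all functions $t\mapsto M_t\vf$. By the uniqueness just shown, its positive and negative parts agree, so it is zero. Hence the real span is dense, and so is the rational span. \qed

\section*{Proof of Lemma~\ref{lem:upper}}

\noindent Let $\pa=(\mu,r,\nu)$ have full supports, and fix $n$. Choose a word $x_P$ of each $n$-type $P$ on $X$. For each $n$-type $Q$ on $Y$, choose a word $y_{P,Q}$ of type $Q$ with $r^{\boxplus n}(x_P,y_{P,Q})=n\,\Kant\,r(P,Q)$, using~\eqref{eq:words}. Let $\omega$ be the uniform distribution on the $n$-types on $X$, and put
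\[
 \pb=(\hat\mu_n,\ w,\ \omega\otimes\hat\nu_n),\qquad w(P,(P',Q))=r^{\boxplus n}(x_P,y_{P',Q}).
\]
Let $\zeta$ be uniform on the permutations of $n$ positions. The maps $(\sigma,P)\mapsto\sigma x_P$ and $(\sigma,P',Q)\mapsto\sigma y_{P',Q}$ push $\zeta\otimes\hat\mu_n$ and $\zeta\otimes\omega\otimes\hat\nu_n$ forward to $\mu^n$ and $\nu^n$. The pullback of $r^{\boxplus n}$ along these maps equals $w$ when the two permutations agree, and is always at most $R=n\max r$. Therefore
\[
 nA\pa=A(\pa^n)\le A(\pd_\zeta^R\otimes\pb)=A\pb.
\]

Apply~\eqref{eq:bind} to $\pb$, with the kernel $P\mapsto\delta_P$ on the left, and the kernel from a singleton to $\omega\otimes\hat\nu_n$ on the right. Since $\lambda=M_s$ and $\rho=M_t$, this gives
\[
 A\pb\le M_s(q;\hat\mu_n),\qquad q(P)=M_{-t}(w(P,-);\,\omega\otimes\hat\nu_n).
\]
As $t>0$, we have $M_{-t}(g;\xi)\le g(y)-\frac1t\log\xi(y)$ at every point $y$ in the support of $\xi$. Use this at the point $(P,Q)$, together with~\eqref{eq:types}:
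\[
 q(P)\le n\bigl(\Kant\,r(P,Q)+\tfrac1t\KL Q\nu\bigr)+O(\log n).
\]
Minimizing over the $n$-types $Q$ gives $q(P)\le n\psi_t(P)+o(n)$, uniformly in $P$. Hence
\[
 A\pa\le\tfrac1nM_s(n\psi_t;\hat\mu_n)+o(1).
\]

The right side tends to $\opt^\mu_s\psi_t$. For real $s\ne0$, its first term is $\frac1{sn}\log\sum_P\hat\mu_n(P)e^{sn\psi_t(P)}$. The sum has polynomially many terms, so by~\eqref{eq:types} and continuity of $\psi_t$ the limit is $\frac1s\max_P(s\psi_t(P)-\KL P\mu)$. For $s=\pm\infty$, the claim follows from density of types, and for $s=0$ from the law of large numbers. Proposition~\ref{prop:dual} concludes the proof. \qed

\section*{Proof of Lemma~\ref{lem:closure}}

\noindent In verifying~\eqref{eq:bind}, we fix kernels $k\colon U\to\D X$ and $l\colon V\to\D Y$, and write $\pe=(\mu k,r,\nu l)$ and $\pa_{uv}=(k_u,r,l_v)$.

\emph{Rates.} Tensor powers preserve the order of costs and neutrality. They commute with reindexing, tensor and composition, and $(\pa+c)^n=\pa^n+nc$. So (R1)--(R3), (P), (T) and the shift inequality pass from $L$ to $L^\infty$. Also $L^\infty(\pa^n)=nL^\infty\pa$, so $L^\infty$ is its own rate.

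For~\eqref{eq:bind}, put $q(u,v)=L^\infty\pa_{uv}$ and let $\epsilon>0$. There is $C\ge0$ with $L(\pa_{uv}^j)\le j(q(u,v)+\epsilon)+C$ for all $j,u,v$. Grouping equal factors and using (P), we get for all words $u\in U^n$ and $v\in V^n$ that
\[
 L\Bigl(\bigotimes_{i=1}^n\pa_{u_iv_i}\Bigr)\le q^{\boxplus n}(u,v)+n\epsilon+|U||V|C.
\]
Apply (S) for $L$ to the $n$-fold product kernels. This gives $L(\pe^n)\le L((\mu,q,\nu)^n)+n\epsilon+|U||V|C$. Divide by $n$, and let $n\to\infty$ and then $\epsilon\to0$.

\emph{Localization.} Let $L=L^\infty$ and $c=L\pb$, and write $\pb^n=(\alpha,w,\beta)$. Conditions (R1), (R2) and the shift inequality pass directly to $L_\pb$, and (R3) follows from $0\le L_\pb\le L$. Law (P) follows from
\[
 L(\pa\otimes\pa'\otimes\pb^{2n})\le L(\pa\otimes\pb^n)+L(\pa'\otimes\pb^n).
\]

For (T), let $\pa=(\mu,r,\nu)$, $\pa'=(\nu,r',\xi)$ and $R\ge\max w$. The problems
\[
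 \pa\otimes\pb^n\otimes\pd^R_\alpha\qquad\text{and}\qquad\pa'\otimes\pd^R_\beta\otimes\pb^n
\]
meet in the distribution $\nu\otimes\beta\otimes\alpha$. Their composite is $(\mu,r'\cdot r,\xi)\otimes\pb^{2n}$. By (T), (P) and (R3),
\[
 L((\mu,r'\cdot r,\xi)\otimes\pb^{2n})\le L(\pa\otimes\pb^n)+L(\pa'\otimes\pb^n).
\]
Subtract $2nc$ and let $n\to\infty$.

For~\eqref{eq:bind}, put $q(u,v)=L_\pb\pa_{uv}$ and let $\epsilon>0$. For large $n$, we have $L(\pa_{uv}\otimes\pb^n)\le q(u,v)+nc+\epsilon$ for all $u,v$. Decompose $\pe\otimes\pb^{2n}$ using the outer distributions $\mu\otimes\alpha$ and $\nu\otimes\beta$, and the kernels
\[
 (u,x)\mapsto k_u\otimes\alpha\otimes\delta_x,\qquad(v,y)\mapsto l_v\otimes\beta\otimes\delta_y.
\]
By (R2) and the shift inequality, the inner value at $((u,x),(v,y))$ is at most $q(u,v)+w(x,y)+nc+\epsilon$. So (S) gives
\[
 L(\pe\otimes\pb^{2n})\le L((\mu,q,\nu)\otimes\pb^n)+nc+\epsilon.
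\]
Subtract $2nc$, and let $n\to\infty$ and then $\epsilon\to0$.

\emph{Chains.} Let $L_*$ be the infimum of a nonempty chain of admissible relators. On any finite set of problems, a single member of the chain is within $\epsilon$ of $L_*$. This gives every law except possibly~\eqref{eq:bind}. For that law, put $q(u,v)=L_*\pa_{uv}$. Choose a member $L$ that is within $\epsilon$ of $L_*$ on all $\pa_{uv}$ and on $(\mu,q,\nu)$. Then
\[
 L_*\pe\le L\pe\le L(\mu,q+\epsilon,\nu)\le L_*(\mu,q,\nu)+2\epsilon.
\]
Letting $\epsilon\to0$ completes the proof. \qed

\end{document}
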